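\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\indiq}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title[Finiteness of entropy for the Boltzmann equation]
{A short proof that measure solutions of the homogeneous Boltzmann equation
have finite entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{82C40, 35Q20, 35B65}
\keywords{Kinetic equations, regularization, entropy, Besov spaces}

\begin{document}

\begin{abstract}
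We study the $3D$ homogeneous Boltzmann equation without cutoff, for hard and
moderately soft potentials, started from a probability measure which has finite
energy and is not a Dirac mass. Fournier showed, using a jump process associated
with the equation, that at all positive times the solution has a density in a
Besov space, and hence a finite entropy. We give a short deterministic proof,
which consists in inserting one explicit test function in the weak formulation.
It yields a larger Besov exponent. For moderately soft potentials, the
regularization is obtained for every weak solution and uses no moment beyond the
energy.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{The Boltzmann equation}
The velocity distribution $f_t$ of a spatially homogeneous dilute gas obeys
\begin{equation}\label{be}
\partial_t f_t(v)=\int_{\rr^3}\int_{\mathbb S^2}B(|v-v_*|,\cos\theta)
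\bigl[f_t(v')f_t(v'_*)-f_t(v)f_t(v_*)\bigr]\,d\sigma\,dv_*.
\end{equation}
Here $v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma$ and $v'_*=v+v_*-v'$, and $\theta$
is the angle between $v-v_*$ and $\sigma$. See Villani \cite{V} for background.

\subsection{Assumptions}
We work throughout under the hypotheses of Fournier \cite{F}. There are
$\gamma\in(-1,1)$ and $\nu\in(0,1)$ with $\gamma+\nu>0$, constants $0<c_0<C_0$
and a measurable function $b$, vanishing on $(\pi/2,\pi]$, such that
\begin{equation}\label{A}
B(|v-v_*|,\cos\theta)\sin\theta=|v-v_*|^\gamma b(\theta),\qquad
c_0\theta^{-1-\nu}\le b(\theta)\le C_0\theta^{-1-\nu}\ \text{ on }(0,\pi/2].
\end{equation}
We put $\gamma_-=\max(-\gamma,0)$, so that $0\le\gamma_-<\nu$.

\subsection{Functional spaces}
All functions and measures live on $\rr^3$.
\begin{itemize}
\item $\cP_p$ consists of the probability measures with
$m_p(f)=\int|v|^pf(dv)<\infty$.
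\item $\|\cdot\|_p$ is the $L^p$ norm, and
$[\phi]_\alpha=\sup_{x\ne y}|\phi(x)-\phi(y)|/|x-y|^\alpha$.
\item $\lip_b$ consists of the bounded Lipschitz functions, and $C_b^\infty$ of
the smooth functions which are bounded together with all their derivatives.
\item For $s\in(0,1)$, $B^s_{1,\infty}$ consists of the $f\in L^1$ with
$\sup_{0<|h|<1}|h|^{-s}\|f(\cdot+h)-f\|_1<\infty$.
\end{itemize}

\subsection{Weak solutions}
For $\phi\in\lip_b$, let
\[
L\phi(v,v_*)=\int_{\mathbb S^2}B(|v-v_*|,\cos\theta)[\phi(v')-\phi(v)]\,d\sigma,
\]
with $L\phi(v,v)=0$. The following notion is that of \cite[Definition 1.1]{F}.

\begin{defi}
A weak solution to \eqref{be} is a family $(f_t)_{t\ge0}\subset\cP_2$ such that
$\int vf_t(dv)$ and $m_2(f_t)$ do not depend on $t$ and such that, for all
$\phi\in\lip_b$ and $t\ge0$,
\begin{equation}\label{wbe}
\int\phi\,df_t=\int\phi\,df_0+\int_0^t\iint L\phi(v,v_*)f_r(dv_*)f_r(dv)\,dr.
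\end{equation}
\end{defi}

\subsection{Main result}
Set
\[
s_*=\frac{\nu-\gamma_-}{1+\gamma_-}\in(0,\nu].
\]

\begin{theorem}\label{mr}
Let $(f_t)_{t\ge0}$ be any weak solution to \eqref{be} such that $f_0\in\cP_2$ is
not a Dirac mass. If $\gamma>0$, suppose also that
\begin{equation}\label{mom}
\sup_{t\ge t_0}m_p(f_t)<\infty\qquad\text{for all }t_0>0,\ p\ge2.
\end{equation}
Then for each $t>0$, $f_t$ has a density. This density belongs to
$B^s_{1,\infty}$ for all $s\in(0,s_*)$ and satisfies
$\int f_t|\log f_t|\,dv<\infty$.
\end{theorem}

For $\gamma\le0$, the theorem of \cite{F} also asserts that a solution exists.
This is known, see \cite{MWY}, but we include a quick proof.

\begin{prop}\label{exi}
If $\gamma\le0$, then every $f_0\in\cP_4$ is the initial condition of a weak
solution.
\end{prop}

These two statements contain the whole of \cite[Theorem 1.3]{F}. That theorem
concerns all the solutions satisfying \eqref{mom} when $\gamma>0$. When
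$\gamma\le0$, it concerns one solution and assumes that
$f_0\in\cP_{4+\gamma+4|\gamma|/\nu}$, a subset of $\cP_4$. In both cases it gives
a finite entropy, and $f_t\in B^s_{1,\infty}$ for all $s$ smaller than
\[
\sup_{\alpha\in(0,\nu]}\Bigl(\frac{k\alpha}{1+k\alpha}-\alpha\Bigr),
\qquad\text{where }k=2-\frac{\gamma_-}\nu\in(1,2].
\]
This number is less than $s_*$, because for $\alpha\in(0,\nu]$,
\[
\frac{k\alpha}{1+k\alpha}-\alpha\le\frac{(k-1)\alpha}{1+k\alpha}
\le\frac{(k-1)\nu}{1+k\nu}=\frac{\nu-\gamma_-}{1+2\nu-\gamma_-}<s_*.
\]

\subsection{Known regularization results}
Apart from \cite{F}, the closest works are the following.
\begin{itemize}
\item For initial conditions with finite entropy, Alexandre, Desvillettes,
Villani and Wennberg \cite{ADVW} obtained local Sobolev regularity of
$\sqrt{f_t}$. Higher regularity, under moment conditions, follows from $L^2$
coercivity and commutator estimates; see Alexandre et al.\ \cite{AMUXY} and He
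and Ji \cite{HJ}.
\item For measure initial conditions, Bally and Fournier \cite{BF} treated some
$2D$ hard potentials, and Morimoto and Yang \cite{MY} treated $3D$ Maxwell
molecules.
\item Morimoto, Wang and Yang \cite{MWY} built measure solutions which enter the
Schwartz class, assuming for soft potentials that $f_0$ has moments of all
orders. Under their hypotheses, this is much more regularity than we obtain.
Their proof combines the methods of \cite{AMUXY} with the theorem of \cite{F}
that $f_t$ has full support.
\end{itemize}
We know of no earlier result covering all measure solutions with finite energy
when $\gamma<0$.

\subsection{Comments on the method}
The strategy comes from \cite{F}, which follows Fournier and Printems \cite{FP}
and Debussche and Romito \cite{DR}: on a short interval $[t-\e,t]$, the dynamics
is compared with that of a L\'evy process with frozen coefficients. Three changes
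shorten the proof.

First, the comparison is made directly in \eqref{wbe}. If $P^w_\tau$ is the
semigroup frozen at the velocity $w$, we use the test function
$v\mapsto P^v_{t-r}\phi(v)$. The semigroups $P^w$ commute, so their dependence on
$w$ is estimated in one line. There is then no stochastic process to construct or
to couple. Such a test function is the first term of a parametrix expansion, see
for instance Bally and Kohatsu-Higa \cite{BK}, but we need no further term.

Second, we take $\phi$ localized in frequency. The frozen semigroup then gains an
exponential factor, which absorbs any polynomial loss. A crude application of
Plancherel's identity thus replaces the sharp gradient bounds of
\cite[Section 7]{F}. This device is classical for the heat equation
\cite[Chapter 2]{BCD} and has been used for L\'evy operators, for instance in
\cite{HWW}. Differences of high order play a similar role in Romito \cite{R}.

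Third, we freeze the background distribution too. The only ellipticity we need is
then that the single measure $f_t$ is not carried by a line, which is much less
than full support.

Two more ideas are borrowed, and are reproved below. The rotation in
Lemma~\ref{tan} goes back to Tanaka \cite{T}. Steps 1 and 2 of Lemma~\ref{low}
are reduced forms of arguments in \cite[Sections 4 and 7]{F}, the first of which
is credited there to \cite{V}. We rely on textbook facts only.

\subsection{Heuristics}
Take $\gamma=0$ and a bounded function $\phi$ oscillating at frequency $\lambda$.
The frozen semigroup damps $\phi$ in a time $\e$ slightly larger than
$\lambda^{-\nu}$. Freezing during this time costs about
$\e^2[\phi]_\nu\approx\e^2\lambda^\nu$. So $\int\phi\,df_t$ should be of order
$\lambda^{-\nu}$, which means that $f_t$ has $\nu$ derivatives in $L^1$.

\subsection{Plan of the paper}
Section~\ref{sml} recalls a regularity criterion, and Section~\ref{sws} gives
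some elementary bounds on $L$. The frozen symbol is bounded from below in
Section~\ref{slow}. The comparison is carried out in Section~\ref{sapp} and the
damping is proved in Section~\ref{sdamp}. We deduce Theorem~\ref{mr} in
Section~\ref{sconc} and prove Proposition~\ref{exi} in Section~\ref{sexi}.

\subsection{Notation}
The positive constants $C$ and $c$ may depend on $B$, on the solution, on the
time $t$ and on the exponents $s,\alpha,\eta$. They never depend on the
parameters $K,\lambda,\e,n$, on velocities or on test functions. We write
$\hat u(\xi)=\int e^{-i\xi\cdot x}u(x)\,dx$. We shall use several times the
following consequence of uniform integrability.
\begin{itemize}
\item[(UI)] Along a weakly convergent sequence of probability measures with
bounded moments of order $p$, the integrals of any continuous function growing at
most like $|x|^q$, with $q<p$, converge to its integral against the limit.
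\end{itemize}

\section{Main lemma}\label{sml}

Fix a real radial Schwartz function $\chi$ with $\hat\chi=1$ on $\{|\xi|\le1\}$
and $\hat\chi=0$ on $\{|\xi|\ge2\}$. Put $\chi_\lambda(x)=\lambda^3\chi(\lambda x)$
and $\psi_\lambda=\chi_\lambda-\chi_{\lambda/2}$. Then
$\hat\psi_\lambda(\xi)=\hat\psi_1(\xi/\lambda)$ is supported in
$\{\lambda/2\le|\xi|\le2\lambda\}$, and we have $\|\psi_\lambda\|_1\le C$ and
$\|\nabla\psi_\lambda\|_1\le C\lambda$. We recall the usual Littlewood--Paley
criterion.

\begin{lem}\label{lp}
Let $f\in\cP_2$ and $s\in(0,1)$. If $\|\psi_\lambda*f\|_1\le C\lambda^{-s}$ for
all large $\lambda$, then $f$ has a density in $B^s_{1,\infty}$, and
$\int f|\log f|\,dv<\infty$.
\end{lem}

\begin{proof}
Let $u_0=\chi*f$ and $u_j=\psi_{2^j}*f$ for $j\ge1$. Then
$\|u_j\|_1\le C2^{-js}$, and $u_0+\dots+u_j=\chi_{2^j}*f$ tends to $f$ as a
distribution. So $f=\sum_ju_j\in L^1$. Since $u_j=\chi_{2^{j+1}}*u_j$, we have
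$\|\nabla u_j\|_1\le C2^j\|u_j\|_1$, whence
\[
\|f(\cdot+h)-f\|_1\le C\sum_{j\ge0}2^{-js}\min(1,2^j|h|)\le C|h|^s.
\]
Next, $\|u_j\|_\infty\le C2^{3j}$. With $p=1+s/4$, this gives
$\|u_j\|_p^p\le C2^{-js/4}$, so that $f\in L^p$. Finally,
$f|\log f|\le Cf^p+|v|^2f+e^{-|v|^2/2}$, as one sees by comparing $f(v)$ with $1$
and with $e^{-|v|^2}$.
\end{proof}

\section{Weak solutions}\label{sws}

Let $X=v-v_*\ne0$, and let $(e_\varphi)_{\varphi\in[0,2\pi)}$ be any arclength
parametrization of the unit circle of $X^\perp$. In spherical coordinates with
axis $X$, the jump $z=v'-v$ reads
\begin{equation}\label{jump}
z=-\sin^2(\theta/2)\,X+\tfrac12\sin\theta\,|X|\,e_\varphi,
\qquad\text{and}\qquad|z|=|X|\sin(\theta/2).
\end{equation}
Call $\mu_X$ the image of $b(\theta)\,d\theta\,d\varphi$ by this map. It does not
depend on the parametrization. Put $\mu_0=0$. Then
\[
L\phi(v,v_*)=|X|^\gamma D_X\phi(v),\qquad\text{where}\quad
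D_X\phi(x)=\int[\phi(x+z)-\phi(x)]\,\mu_X(dz),
\]
and all such products are read as $0$ when $X=0$. By \eqref{A} and \eqref{jump},
\begin{equation}\label{basic}
\int|z|^\alpha\mu_X(dz)\le C|X|^\alpha\quad(\alpha>\nu),\qquad
\|D_X\phi\|_\infty\le C|X|^\alpha[\phi]_\alpha\quad(\nu<\alpha\le1).
\end{equation}
Given $K\ge1$, we truncate the kinetic factor by setting
$\omega(X)=\min(|X|^\gamma,K)$.

\begin{lem}\label{tan}
Let $\phi\in\lip_b$.

\textup{(i)} For all $\alpha\in(\nu,1]$, $K\ge1$ and $X,Y\in\rr^3$,
\[
\|\omega(X)D_X\phi-\omega(Y)D_Y\phi\|_\infty\le CK|X-Y|^\alpha[\phi]_\alpha.
\]

\textup{(ii)} The function $L\phi$ is continuous on $\rr^3\times\rr^3$.
\end{lem}

\begin{proof}
(i) By \eqref{basic}, we may suppose that $0<|X|\le|Y|$. Identify with
$\mathbb C$ a plane through $0$, $X$ and $Y$. Let $S$ be the linear map which
multiplies by $Y/X$ in this plane and by $|Y|/|X|$ on its orthogonal. It is a
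similarity sending $X$ to $Y$, so it sends $\mu_X$ to $\mu_Y$. Moreover
$|Sz-z|\le|z|\,|X-Y|/|X|$. Thus by \eqref{basic},
\[
|D_Y\phi(x)-D_X\phi(x)|\le\int|\phi(x+Sz)-\phi(x+z)|\,\mu_X(dz)
\le C|X-Y|^\alpha[\phi]_\alpha.
\]
Since $|\gamma|\le1$, the ratio of the smaller to the larger of $\omega(X)$ and
$\omega(Y)$ is at least $|X|/|Y|$. Hence
\[
|\omega(X)-\omega(Y)|\le K(1-|X|/|Y|)\le K|X-Y|^\alpha|Y|^{-\alpha}.
\]
It remains to write the difference in (i) as
$\omega(X)(D_X\phi-D_Y\phi)+(\omega(X)-\omega(Y))D_Y\phi$ and to use
\eqref{basic}.

(ii) By (i) and dominated convergence, $(X,v)\mapsto\omega(X)D_X\phi(v)$ is
continuous. Near any point with $v\ne v_*$, it equals $L\phi$ if $K$ is large. On
the diagonal, use that $|L\phi|\le C[\phi]_1|v-v_*|^{1+\gamma}$.
\end{proof}

\begin{lem}\label{time}
Let $(f_r)_{r\ge0}$ be a weak solution.

\textup{(i)} If $\alpha\in(\nu,1]$ and $[\phi]_\alpha<\infty$, then
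$|\int\phi\,df_r-\int\phi\,df_{r'}|\le C[\phi]_\alpha|r-r'|$. In particular
$r\mapsto f_r$ is weakly continuous.

\textup{(ii)} If $\phi\in\lip_b$, then $r\mapsto\int\phi\,df_r$ is $C^1$, with
derivative $\iint L\phi\,df_r\,df_r$.
\end{lem}

\begin{proof}
We have $|L\phi|\le C[\phi]_\alpha|v-v_*|^{\gamma+\alpha}$, with
$0<\gamma+\alpha<2$. For $\phi\in\lip_b$, (i) thus follows from \eqref{wbe} and
the conservation of energy. The general case follows by truncating and mollifying
$\phi$, which does not increase $[\phi]_\alpha$. For (ii), the map
$r\mapsto\iint L\phi\,df_r\,df_r$ is continuous by (i), Lemma~\ref{tan}(ii) and
(UI).
\end{proof}

\section{Lower bound}\label{slow}

Until the end of Section~\ref{sconc}, we fix a solution as in Theorem~\ref{mr}
and a time $t>0$. For $K\ge1$ and $w\in\rr^3$, the frozen L\'evy measure and its
symbol are
\[
N^w=\int\omega(w-v_*)\,\mu_{w-v_*}\,f_t(dv_*),\qquad
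\Psi^w(\xi)=\int(1-e^{i\xi\cdot z})\,N^w(dz).
\]
By \eqref{basic} and since $f_t\in\cP_2$,
\begin{equation}\label{Nmom}
\int|z|^jN^w(dz)\le CK(1+|w|)^j,\qquad j=1,2.
\end{equation}

\begin{lem}\label{low}
There is $\delta>0$ such that for all $K\ge1$, $w\in\rr^3$ and $|\xi|\ge1/\delta$,
\[
\Re\Psi^w(\xi)\ge c\,(1+|w|)^{-\gamma_-}|\xi|^\nu.
\]
\end{lem}

\begin{proof}
\textit{Step 1.} We show that $f_t$ is not carried by a line. Suppose that it is
carried by a line $\ell$, and let $\phi=\min(1,\dist(\cdot,\ell))$. The function
$r\mapsto\int\phi\,df_r$ is nonnegative and vanishes at $t>0$. So
$\iint L\phi\,df_t\,df_t=0$ by Lemma~\ref{time}(ii). But if $v\ne v_*$ lie on
$\ell$, then $\phi(v)=0$, while $\dist(v+z,\ell)=\frac12|v-v_*|\sin\theta>0$ by
\eqref{jump}. Thus $L\phi(v,v_*)>0$ for such pairs, and $f_t$ must be a Dirac
mass. This is impossible, because $f_t$ has the same variance as $f_0$.

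\textit{Step 2.} We claim that
\begin{equation}\label{onejump}
\int(1-\cos(\xi\cdot z))\,\mu_X(dz)\ge c\,|\xi\times X|^\nu
\qquad\text{if }|\xi\times X|\ge1.
\end{equation}
With a suitable origin for $\varphi$, \eqref{jump} gives
$\xi\cdot z=a+q\cos\varphi$, where $a$ does not depend on $\varphi$ and
$q=\frac12|\xi\times X|\sin\theta$. If $\theta\le1/|\xi\times X|$, then
$q\le1/2$. Pairing $\varphi$ with $\varphi+\pi$, we get
\[
\int_0^{2\pi}(1-\cos(\xi\cdot z))\,d\varphi
=\int_0^{2\pi}(1-\cos a\,\cos(q\cos\varphi))\,d\varphi
\ge\int_0^{2\pi}(1-\cos(q\cos\varphi))\,d\varphi\ge c\,\theta^2|\xi\times X|^2.
\]
Integration against $c_0\theta^{-1-\nu}d\theta$ over $(0,1/|\xi\times X|)$ gives
\eqref{onejump}.

\textit{Step 3.} By Step 1, the support of $f_t$ contains the vertices
$x_1,x_2,x_3$ of a nondegenerate triangle. Let $2\delta$ be its inradius. Given a
line $\ell$, the incircle has a diameter orthogonal to $\ell$, and one end of
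this diameter is at distance at least $2\delta$ from $\ell$. By convexity, so is
one of the $x_i$. Choose this vertex for $\ell=w+\rr\xi$. For $|v_*-x_i|<\delta$
and $X=w-v_*$, we then have
\[
|\xi\times X|=|\xi|\dist(v_*,\ell)\ge\delta|\xi|\ge1,\qquad
\delta\le|X|\le C(1+|w|).
\]
The second bound implies $\omega(X)\ge c(1+|w|)^{-\gamma_-}$. We conclude by
\eqref{onejump}, since each of the three balls $\{|v_*-x_i|<\delta\}$ has
positive $f_t$-measure.
\end{proof}

\section{Approximation}\label{sapp}

The frozen generator is
\[
A^w\phi(x)=\int[\phi(x+z)-\phi(x)]\,N^w(dz)
=\int\omega(w-v_*)D_{w-v_*}\phi(x)\,f_t(dv_*).
\]
We use the basic facts on L\'evy semigroups, see Sato \cite{S}. Since
$\int|z|N^w(dz)<\infty$, for each $\tau\ge0$ the function $e^{-\tau\Psi^w}$ is
the characteristic function of a probability measure $\kappa^w_\tau$. If we set
$P^w_\tau\phi(x)=\int\phi(x+z)\kappa^w_\tau(dz)$, then for $\phi\in C^\infty_b$,
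the map $\tau\mapsto P^w_\tau\phi$ is $C^1$ in the uniform norm, with derivative
$P^w_\tau A^w\phi$.

All the operators $A^w$ and $P^w_\tau$ are convolutions, so they preserve
$C_b^\infty$ and commute with each other. Moreover $P^w_\tau$ increases neither
$\|\cdot\|_\infty$ nor $[\cdot]_\alpha$. Differentiating
$r\mapsto P^v_rP^w_{\tau-r}\phi$, we find
\[
(P^v_\tau-P^w_\tau)\phi=\int_0^\tau P^v_rP^w_{\tau-r}(A^v-A^w)\phi\,dr.
\]
Hence by Lemma~\ref{tan}(i), for $\phi\in C_b^\infty$ and $\alpha\in(\nu,1]$,
\begin{equation}\label{dep}
\|(A^v-A^w)\phi\|_\infty\le CK|v-w|^\alpha[\phi]_\alpha,\qquad
\|(P^v_\tau-P^w_\tau)\phi\|_\infty\le CK\tau|v-w|^\alpha[\phi]_\alpha.
\end{equation}
The next estimate is the heart of the proof.

\begin{prop}\label{app}
For all $\alpha\in(\nu,1]$, $K\ge1$, $\e\in(0,t/2]$ and $\phi\in C_b^\infty$,
\[
\Bigl|\int\phi\,df_t-\int P^v_\e\phi(v)\,f_{t-\e}(dv)\Bigr|
\le C\e\,(\e K+T)\,[\phi]_\alpha,
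\]
where
\[
T=\sup_{r\in[t/2,t]}\iint|v-v_*|^{\gamma+\alpha}
\indiq_{\{|v-v_*|^\gamma>K\}}f_r(dv_*)f_r(dv).
\]
\end{prop}

\begin{proof}
For $r\in[t-\e,t]$, put $\Phi_r(v)=P^v_{t-r}\phi(v)$. We have to bound
$\int\Phi_t\,df_t-\int\Phi_{t-\e}\,df_{t-\e}$.

\textit{Step 1.} We check that $r\mapsto\int\Phi_r\,df_r$ is differentiable, with
derivative
\begin{equation}\label{chain}
\int E_r(v)f_r(dv),\qquad\text{where}\quad
E_r(v)=\partial_r\Phi_r(v)+\int L\Phi_r(v,v_*)f_r(dv_*).
\end{equation}
By \eqref{dep} with $\alpha=1$, each $\Phi_r$ lies in $\lip_b$. So
$H(r',r)=\int\Phi_r\,df_{r'}$ is differentiable in $r'$ by Lemma~\ref{time}(ii).
Next, $\partial_r\Phi_r(v)=-P^v_{t-r}A^v\phi(v)$ is continuous in $(r,v)$ by
\eqref{dep}, and is at most $CK(1+|v|)[\phi]_1$ in absolute value by
\eqref{Nmom}. So $\partial_rH$ exists and, by (UI), is jointly continuous. The
chain rule therefore applies to $H(r,r)$ and gives \eqref{chain}.

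\textit{Step 2.} Fix $r$ and $v$, and let $u=P^v_{t-r}\phi$. Then
$[u]_\alpha\le[\phi]_\alpha$, and
\[
\partial_r\Phi_r(v)=-A^vu(v),\qquad
\Phi_r(v+z)-\Phi_r(v)=u(v+z)-u(v)+(P^{v+z}_{t-r}-P^v_{t-r})\phi(v+z).
\]
Consequently, with $X=v-v_*$,
\begin{align*}
E_r(v)={}&\int\bigl(|X|^\gamma-\omega(X)\bigr)D_Xu(v)\,f_r(dv_*)
+\int\omega(X)D_Xu(v)\,(f_r-f_t)(dv_*)\\
&+\int|X|^\gamma\int(P^{v+z}_{t-r}-P^v_{t-r})\phi(v+z)\,\mu_X(dz)\,f_r(dv_*).
\end{align*}
We bound the absolute values of these three terms.
\begin{itemize}
\item By \eqref{basic}, the first is at most
$C[\phi]_\alpha\int|X|^{\gamma+\alpha}\indiq_{\{|X|^\gamma>K\}}f_r(dv_*)$.
\item By Lemma~\ref{tan}(i), the function $v_*\mapsto\omega(X)D_Xu(v)$ is
$\alpha$-H\"older with constant $CK[\phi]_\alpha$. So the second is at most
$C\e K[\phi]_\alpha$ by Lemma~\ref{time}(i).
\item By \eqref{dep} and \eqref{basic}, the third is at most
$C\e K[\phi]_\alpha\int|X|^{\gamma+\alpha}f_r(dv_*)$.
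\end{itemize}
Since $0<\gamma+\alpha<2$ and the energy is conserved, the derivative
\eqref{chain} is bounded by $C(\e K+T)[\phi]_\alpha$. The mean value theorem
finishes the proof.
\end{proof}

\section{Estimate for the frozen semigroup}\label{sdamp}

\begin{lem}\label{damp}
If $\lambda\ge2/\delta$, $1\le K\le\lambda$, $|w|\le\lambda$ and $\e\in(0,1]$,
then
\[
\|P^w_\e\psi_\lambda\|_1\le
C\lambda^6\exp\bigl(-c\,\e\lambda^\nu(1+|w|)^{-\gamma_-}\bigr).
\]
\end{lem}

\begin{proof}
The Fourier transform of $P^w_\e\psi_\lambda$ is
$\hat\psi_\lambda e^{-\e\Psi^w}$. Since $(1+|x|^2)^{-1}\in L^2(\rr^3)$, the
Cauchy--Schwarz inequality and Plancherel's identity give
\[
\|P^w_\e\psi_\lambda\|_1\le C\|(1+|x|^2)P^w_\e\psi_\lambda\|_2
=C\|(1-\Delta)(\hat\psi_\lambda e^{-\e\Psi^w})\|_2.
\]
By \eqref{Nmom}, $|\nabla\Psi^w|\le C\lambda^2$ and
$|\Delta\Psi^w|\le C\lambda^3$. The function in the last norm is thus bounded by
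$C\lambda^4e^{-\e\Re\Psi^w}$. It is supported in
$\{\lambda/2\le|\xi|\le2\lambda\}$, a set of volume $C\lambda^3$ on which
Lemma~\ref{low} applies.
\end{proof}

\section{Conclusion}\label{sconc}

\begin{proof}[Proof of Theorem~\ref{mr}]
Let $0<\eta<\min(s_*/4,1-\nu)$. By Lemma~\ref{lp}, it is enough to show that
$\|\psi_\lambda*f_t\|_1\le C\lambda^{4\eta-s_*}$ for large $\lambda$. We choose
\[
\alpha=\nu+\eta,\qquad\rho=\lambda^{s_*/2},\qquad
K=\lambda^{\gamma_-+\eta},\qquad\e=\lambda^{\eta-\nu}\rho^{\gamma_-}.
\]
Then $\alpha\in(\nu,1)$, both $\rho$ and $K$ lie in $[1,\lambda]$, and
$\e\le\lambda^{-\nu/4}\le\min(1,t/2)$ for large $\lambda$. Let $g$ be the sign of
$\psi_\lambda*f_t$, and let $\phi=\psi_\lambda*g\in C_b^\infty$. Since
$\psi_\lambda$ is even,
\[
\|\psi_\lambda*f_t\|_1=\int\phi\,df_t.
\]
We have $\|\phi\|_\infty\le C$ and $[\phi]_1\le C\lambda$, whence
$[\phi]_\alpha\le C\lambda^\alpha$. We now apply Proposition~\ref{app}.

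\textit{Step 1: The frozen term.} If $|v|\le\rho$, Lemma~\ref{damp} gives
$|P^v_\e\phi(v)|\le\|P^v_\e\psi_\lambda\|_1\le C\lambda^6e^{-c\lambda^\eta}$. If
$|v|>\rho$, we use that $|P^v_\e\phi(v)|\le C$, and Chebyshev's inequality. Thus
\[
\int|P^v_\e\phi(v)|\,f_{t-\e}(dv)\le C\lambda^6e^{-c\lambda^\eta}+C\rho^{-2}
\le C\lambda^{-s_*}.
\]

\textit{Step 2: The error.} We claim that $T\le C\lambda^{\gamma_--\nu}$. If
$\gamma=0$, then $T=0$. If $\gamma<0$, then $|X|^\gamma>K$ implies
$|X|<1/\lambda$, and so $|X|^{\gamma+\alpha}\le\lambda^{-\gamma-\nu}$. If
$\gamma>0$, then
$\indiq_{\{|X|^\gamma>K\}}\le\lambda^{-\nu}|X|^{\gamma\nu/\eta}$, and we use
\eqref{mom}. This proves the claim. As $\lambda^{\gamma_--\nu}\le\e K$, the error
in Proposition~\ref{app} is at most
\[
C\e^2K\lambda^\alpha=C\lambda^{4\eta-(\nu-\gamma_-)+\gamma_-s_*}
=C\lambda^{4\eta-s_*},
\]
because $\nu-\gamma_-=(1+\gamma_-)s_*$. Together with Step 1, this is the
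required bound.
\end{proof}

\section{Existence of a weak solution}\label{sexi}

\begin{proof}[Proof of Proposition~\ref{exi}]
We pass to the limit in an Euler scheme with cutoff.

\textit{Step 1.} Define $L_n$ as $L$, with $\min(|X|^\gamma,n)$ in place of
$|X|^\gamma$ and $b(\theta)\indiq_{\{\theta>1/n\}}$ in place of $b(\theta)$. Its
total jump rate is at most $1/h_n$, where $h_n=cn^{-1-\nu}$ with $c$ small. Put
$g_0=f_0$ and
\[
\int\phi\,dg_{j+1}=\iint\bigl[\phi(v)+h_nL_n\phi(v,v_*)\bigr]g_j(dv_*)g_j(dv).
\]
The bracket is the mean of $\phi$ under a probability measure carried by the ball
of center $0$ and radius $|v|+|v_*|$. Hence this defines a sequence in $\cP_4$.

For $\phi(v)=v$ and $\phi(v)=|v|^2$, \eqref{jump} shows that $L_n\phi(v,v_*)$ is
equal to $\phi(v_*)-\phi(v)$ times a function of $|v-v_*|$. It is antisymmetric,
so the scheme conserves momentum and energy. For $\phi(v)=|v|^4$, \eqref{basic}
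gives
\[
|L_n\phi|\le C(|v|+|v_*|)^3|v-v_*|^{1+\gamma}\le C(1+|v|^4+|v_*|^4).
\]
Therefore $1+m_4(g_j)\le e^{Cjh_n}(1+m_4(f_0))$.

\textit{Step 2.} Let $f^n_t=g_{\lfloor t/h_n\rfloor}$. For $\phi\in\lip_b$, we
have $|L_n\phi|\le C[\phi]_1|v-v_*|^{1+\gamma}$, so that
\begin{equation}\label{euler}
\Bigl|\int\phi\,df^n_t-\int\phi\,df_0
-\int_0^t\iint L_n\phi\,df^n_r\,df^n_r\,dr\Bigr|\le C[\phi]_1h_n
\end{equation}
and $|\int\phi\,df^n_t-\int\phi\,df^n_r|\le C[\phi]_1(|t-r|+h_n)$. The measures
$f^n_t$ are tight. By a diagonal extraction over rational times and the last
bound, there is a subsequence along which $f^n_t$ tends weakly to some $f_t$ for
every $t\ge0$. By (UI) and the bound on $m_4$, the limit conserves momentum and
energy. Finally, with $X=v-v_*$,
\[
|L\phi-L_n\phi|\le C[\phi]_1|X|^{1+\gamma}
\bigl(n^{\nu-1}+\indiq_{\{|X|^\gamma>n\}}\bigr),
\]
and $|X|^{1+\gamma}\indiq_{\{|X|^\gamma>n\}}$ tends to $0$ uniformly, because
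$-1<\gamma\le0$. We may thus replace $L_n$ by $L$ in \eqref{euler}, with an error
tending to $0$. Lemma~\ref{tan}(ii), (UI) and dominated convergence in $r$ then
give \eqref{wbe}.
\end{proof}

\end{document}
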